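\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\chib}{\overline{\chi}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A mixed moment of $L$-functions]{A short proof of the asymptotic for a mixed moment of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan and Zhang evaluated the mean of $L(\half,f\otimes\chi)\overline{L(\half,\chi)}^2$ over the characters of a prime modulus $q$, saving $q^{1/22}$ for holomorphic $f$ and $q^{5/152}$ for Maass $f$. We give a short proof from standard tools, based on a decomposition of the moment which respects the functional equations exactly. For Maass forms the saving improves to $q^{3/76}$.
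\end{abstract}

\maketitle

\section{Introduction}

Young \cite{you} evaluated the fourth moment of Dirichlet $L$-functions of prime modulus $q$ with a power saving. Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{bfkmm} then treated the mixed moment
\begin{align}
\label{moment} \mathcal{M}_f(q)=\frac{1}{\varphi^*(q)} \summ_{\chi\bmod q} L(\thalf, f\otimes \chi)\overline{L(\thalf, \chi)}^2,
\end{align}
in which $f$ is a fixed cusp form and $\chi$ runs over the $\varphi^*(q)=q-2$ primitive characters. Their error term was $O(q^{-1/68+\epsilon})$. Shparlinski \cite{shp} replaced $\frac1{68}$ by $\frac1{64}$, and Khan and Zhang \cite{kz} reached $\frac1{22}$ for holomorphic $f$ and $\frac5{152}$ for Maass $f$. They did so by adding one estimate to those of \cite{bfkmm}, which include a shifted convolution theorem and bounds for bilinear forms in trace functions, and optimizing by computer.

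Tang and Wu \cite{tw} recently obtained the same exponents for general moduli, and theirs is the work closest to ours. In place of trace functions they use a theorem of Kerr, Shparlinski, Wu and Xi \cite{kswx}. For the shifted convolution problem they use estimates of Gao, Wu and Zhao \cite{gwz} for sums of Kloosterman sums, together with an analysis of oscillating Bessel transforms. Our purpose is to give a short proof for prime moduli which quotes none of these results.

\begin{theorem}\label{main}
Let $q$ be an odd prime and $f$ a Hecke cusp form for $SL_2(\mathbb{Z})$. If $f$ is holomorphic, put $c_f=1$ and $\eta_f=\frac1{22}$. If $f$ is a Maass form of parity $\lambda_f(-1)=\pm1$, put $c_f=1+\lambda_f(-1)$ and $\eta_f=\frac3{76}$. Then
\begin{align}
\label{main-asymp} \mathcal{M}_f(q)=c_f\frac{L(1,f)^2}{\zeta(2)}+O(q^{-\eta_f+\epsilon}).
\end{align}
\end{theorem}

Since $\frac3{76}>\frac5{152}$, this contains \cite[Theorem 1.1]{kz}, with one necessary correction. The factor $c_f$ is omitted there and in \cite{bfkmm}, as Tang and Wu \cite[Remark 1.1]{tw} have pointed out. For an odd Maass form the moment vanishes identically.

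Besides the functional equations and known bounds for Hecke eigenvalues, we use Weil's bound, Voronoi summation, and the Kuznetsov formula for $SL_2(\mathbb{Z})$ with its standard mean value estimates. The main simplification is an exact symmetry, which removes the oscillatory half of the shifted convolution problem and takes the place of all Poisson and Voronoi summations modulo $q$. The only bilinear estimate needed follows from the divisor bound, and the optimization is done by hand.

\section{Sketch}

We do not apply an approximate functional equation to \eqref{moment}. Instead we write each of the three central values as an integral of smooth sums of all lengths. The weights are self-reciprocal in the classical sense (see \cite[Chapter IX]{tit}), so each functional equation simply permutes these sums. For characters of a given parity the moment becomes an integral of pieces
\[
P(M,N_1,N_2)\approx \frac{1}{\sqrt{MN}}\sum_{\substack{m\asymp M,\ n_i\asymp N_i\\ n_1n_2\equiv\pm m \bmod q}}\lambda_f(m),\qquad N=N_1N_2,
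\]
which satisfy
\[
P(M,N_1,N_2)=\pm P(q^2/M,\,q/N_1,\,q/N_2).
\]
This is an exact form of the switching trick of \cite{bfkmm}. We apply it whenever $M>N$ and the trivial bound fails, so every nontrivial estimate is needed only for $N\ge M$. Taking $N_1\le N_2$, and ignoring the diagonal and some small terms, the three estimates are
\[
\Big(\frac{qM}{N}\Big)^{\half},\qquad \Big(\frac{M}{N_2}\Big)^{\half}+\Big(\frac{N_1}{q}\Big)^{\frac14},\qquad \Big(\frac{N}{qM}\Big)^{\frac14}.
\]
They serve when $N/M$ is larger than $q$, close to $q$, and smaller than $q$ respectively. The division according to the size of $N/M$ goes back to \cite{you,bfkmm}.

The first estimate is Weil's bound. The second comes from a bilinear form in $e(\ell\overline{b}/q)$, as in \cite{you,tw}. The third concerns the equation $n_1n_2=qr\pm m$. If $M$ were much larger than $N$, then $m$ would be confined to a short interval and its Voronoi transform would oscillate. For $N\ge M$ this does not happen, and the Kuznetsov formula applies directly. It produces Hecke eigenvalues at $q$, which we handle by H\"older's inequality, an idea of Blomer and Mili\'cevi\'c \cite{bm}.

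Switching has a price, namely that $MN$ may exceed $q^2$. In that range the shifted convolution bound of \cite{bfkmm} loses a factor $(MN/q^2)^{1/4}$ (see \cite[Lemma 3.2]{kz}), which we could not afford. We avoid the loss by expressing the sum over $r$ through an $L$-function before applying H\"older's inequality; compare \cite{py}.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

We may assume that $q$ is large. We write $\eta=\eta_f$ and $e(x)=e^{2\pi ix}$. The constants $\epsilon>0$ and $A\ge1$ are arbitrarily small and arbitrarily large, and may change from line to line. Implied constants may depend on them and on $f$. A quantity is negligible if it is $O(q^{-A})$. For a smooth function $g$ of positive variables $x_i$, the notation
\[
g\prec Z
\]
means that $g$ and each of its iterated derivatives under the operators $x_i\,\partial/\partial x_i$ is $O(Z)$, with a constant that may depend on the derivative.

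The Hecke eigenvalues $\lambda_f(n)$ are real, and we use the Rankin--Selberg bound $\sum_{n\le x}\lambda_f(n)^2\ll x$ without comment. We also have
\begin{align}
\label{size} |\lambda_f(n)|\le d(n)\quad (f\text{ holomorphic}),\qquad \sum_{n\le x}\lambda_f(n)^8\ll x^{1+\epsilon}\quad (f\text{ Maass}).
\end{align}
The first bound is Deligne's \cite{del}. The second is a known consequence of \cite{kim}, which we recall. The automorphy of $\sym^4f$ and Rankin--Selberg theory give $\sum_p\lambda_f(p^4)^2p^{-\sigma}<\infty$ for $\sigma>1$. The larger modulus $\rho_p$ of the two Satake parameters satisfies $\rho_p^4\le1+|\lambda_f(p^4)|$, and $\rho_p\le p^{7/64}$ by \cite[Appendix 2]{kim}. Since $|\lambda_f(p^j)|\le(j+1)\rho_p^j$, the Euler factors of $\sum\lambda_f(n)^8n^{-\sigma}$ are $1+O(\rho_p^8p^{-\sigma})$, and this series converges for $\sigma>1$.

Put $\vartheta=0$ for holomorphic $f$ and $\vartheta=\frac18$ for Maass $f$. In both cases
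\begin{align}
\label{eta} \frac{1-2\eta}{2-2\vartheta}=1-12\eta,\qquad \frac{1+4\eta}{2-2\vartheta}<1-8\eta<\frac34.
\end{align}

Fix $\kappa\in\{0,1\}$. From now on $\chi$ is primitive with $\chi(-1)=(-1)^\kappa$, and $\langle\,\cdot\,\rangle$ denotes $\frac2{q-1}$ times the sum over such $\chi$. Let $w(\chi)=i^{-\kappa}q^{-1/2}\sum_{x\bmod q}\chi(x)e(x/q)$, so that $w(\chi)w(\chib)=1$. The functional equations (see \cite[Section 2]{bfkmm}) can be written as
\begin{align}
\label{fe} \frac{L(\half+s,\chi)}{\gamma(-s)}=\frac{w(\chi)}{q^{s}}\frac{L(\half-s,\chib)}{\gamma(s)},\qquad
\frac{L(\half+s,f\otimes\chi)}{\gamma_f(-s)}=\frac{\omega\, w(\chi)^2}{q^{2s}}\frac{L(\half-s,f\otimes\chib)}{\gamma_f(s)}.
\end{align}
Here $\omega=(-1)^\kappa i^k$ if $f$ is holomorphic of weight $k$, and $\omega=\lambda_f(-1)$ if $f$ is Maass. Thus the mean of $1+\omega$ over the two parities is $c_f$. The functions $\gamma(s)$ and $\gamma_f(s)$ are the gamma factors at $\half+s$, and depend on $\chi$ only through $\kappa$. Their reciprocals are entire, nonzero at $s=0$, and of at most exponential growth in vertical strips.

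The Gauss sum of the principal character is $-1$. Hence orthogonality and Weil's bound give, for $q\nmid\ell$,
\begin{align}
\label{gauss1} \langle w(\chib)\chi(\ell)\rangle&=\frac{i^{-\kappa}}{\sqrt q}\sum_\pm(\pm1)^\kappa e\Big(\frac{\pm\ell}{q}\Big)+O(q^{-\frac32}),\\
\label{gauss2} \langle w(\chib)^2\chi(\ell)\rangle&=\frac{(-1)^{\kappa}}{q}\sum_\pm(\pm1)^\kappa S(1,\pm\ell;q)+O(q^{-2})\ll q^{-\half}.
\end{align}

\subsection{Some known results}

Let $\psi$ run over the Hecke cusp forms for $SL_2(\mathbb{Z})$, holomorphic and Maass, and over the Eisenstein series with $\lambda_\psi(n)=\sum_{ab=n}(a/b)^{it}$, $t\in\mathbb{R}$, and $\lambda_\psi(-1)=1$. The measure $d\psi$ gives each cusp form mass $1/L(1,\sym^2\psi)$, and equals $dt/(2\pi|\zeta(1+2it)|^2)$ on the Eisenstein series. If $\psi$ is holomorphic of weight $k$, put $t_\psi=k$, $\J_\psi^-=0$ and
\[
\J_\psi^+(x)=2\pi i^kJ_{k-1}(x)=i^k\int_{-\pi}^{\pi}e^{ix\sin\xi}e^{-i(k-1)\xi}\,d\xi.
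\]
Otherwise the spectral parameter $t$ of $\psi$ is real, and we put $t_\psi=|t|$ and
\begin{align*}
\J_\psi^+(x)&=\frac{\pi i}{\sinh\pi t}\big(J_{2it}(x)-J_{-2it}(x)\big)=2\int_{\mathbb{R}}\cos(x\cosh\xi)e^{2it\xi}\,d\xi,\\
\lambda_\psi(-1)\J_\psi^-(x)&=4\cosh(\pi t)K_{2it}(x)=2\int_{\mathbb{R}}\cos(x\sinh\xi)e^{2it\xi}\,d\xi.
\end{align*}

\begin{lemma}[Voronoi summation]\label{voronoi}
Suppose that $g(x)\prec(x/M+M/x)^{-A}$ for every $A$. For integers $a$ and $b\ge1$ we have
\[
\sum_{m\equiv a\bmod b}\lambda_f(m)g(m)=\sum_\pm\sum_{c\mid b}\sum_{h\ge1}\lambda_f(h)\frac{S(a,\pm h;c)}{bc}\,g^\pm\Big(\frac h{c^2}\Big),
\]
where $g^\pm(y)=\int_0^\infty g(x)\J_f^\pm(4\pi\sqrt{xy})\,dx\prec M(1+My)^{-A}$.
\end{lemma}

\begin{proof}
Detect the congruence by additive characters, reduce the fractions to lowest terms, and apply \cite[Theorem A.4]{kmv} to dyadic pieces of $g$. The kernels $\J_f^\pm$ are bounded, and each integration by parts using Bessel's differential equation saves a factor $My$. Derivatives are covered by the identity $y\frac{d}{dy}g^\pm=-((xg)')^\pm$.
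\end{proof}

\begin{lemma}[Kuznetsov formula]\label{kuznetsov}
Let $X>0$, and let $\phi\prec1$ be supported on $x\asymp X$. For $m,n\ge1$ we have
\[
\sum_{c\ge1}\frac{S(m,\pm n;c)}{c}\,\phi\Big(\frac{4\pi\sqrt{mn}}{c}\Big)=\int\lambda_\psi(m)\lambda_\psi(n)\check\phi^\pm(\psi)\,d\psi,
\]
where
\[
\check\phi^\pm(\psi)=\int_0^\infty\phi(x)\J_\psi^\pm(x)\frac{dx}{x}\ll\frac1X\Big(1+\frac{t_\psi}{1+X}\Big)^{-A}.
\]
\end{lemma}

\begin{proof}
For the formula see \cite[Theorem 1]{di} or \cite[Chapter 16]{ik}. By the integral representations above, $\check\phi^\pm(\psi)$ is a Fourier transform or Fourier coefficient of $\Psi(X\sigma(\xi))$, where $\sigma$ is $\sin$, $\cosh$ or $\sinh$, and $\Psi$ is a Schwartz function with bounded seminorms. The $j$-th derivative in $\xi$ is $O((1+X)^j(1+X|\sigma(\xi)|)^{-2})$, so its $L^1$ norm is $O((1+X)^j/X)$. Now integrate by parts.
\end{proof}

\begin{lemma}[Mean values]\label{means}
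Let $T,H\ge1$ and $\Re s=\half$. Then
\begin{gather}
\label{sieve} \int_{t_\psi\le T}\Big|\sum_{h\le H}a_h\lambda_\psi(h)\Big|^2d\psi\ll H^\epsilon(T^2+H)\sum_{h\le H}|a_h|^2,\\
\label{fourth} \int^{\flat}_{t_\psi\le T}\lambda_\psi(q)^4\,d\psi\ll T^2+q^{1+\epsilon},\qquad \int^{\flat}_{t_\psi\le T}|L(s,\psi)|^4\,d\psi\ll(T|s|)^{2+\epsilon},
\end{gather}
where $\flat$ restricts to Maass cusp forms.
\end{lemma}

\begin{proof}
The bound \eqref{sieve} is the spectral large sieve \cite[Theorem 2]{di}. Kuznetsov's mean value theorem \cite{kuz} (see also \cite[Lemma 2.4]{mot}) gives $\int^\flat_{t_\psi\le T}\lambda_\psi(n)^2d\psi\ll T^2+n^{1/2+\epsilon}$. The first part of \eqref{fourth} follows, because $\lambda_\psi(q)^2=\lambda_\psi(q^2)+1$. For the second part put $Y=2T|s|$. The approximate functional equation \cite[Theorem 5.3]{ik} gives
\[
L(s,\psi)\ll1+Y^\epsilon\int_{\mathbb{R}}\Big|\sum_{n\le Y^{1+\epsilon}}\frac{\lambda_\psi(n)}{n^{s+\epsilon+iy}}\Big|e^{-|y|}\,dy.
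\]
By the Hecke relations, the square of the inner sum is $\sum_{h\le Y^{2+2\epsilon}}a_h\lambda_\psi(h)$ with $a_h\ll Y^\epsilon h^{-1/2}$ independent of $\psi$. Apply \eqref{sieve}.
\end{proof}

\subsection{A self-dual decomposition}

Define $U$ and $V$ on $(0,\infty)$ by their Mellin transforms
\[
\widetilde U(s)=e^{s^2}\frac{\gamma_f(0)}{\gamma_f(-s)},\qquad \widetilde V(s)=e^{s^2}\frac{\gamma(0)}{\gamma(-s)}.
\]
These are entire and decay rapidly in vertical strips, so $U(x),V(x)\prec(x+1/x)^{-A}$. The same holds for $u(x)=x^{-1/2}U(x)$ and $v(x)=x^{-1/2}V(x)$. For $Y>0$ let
\begin{align*}
F_Y(\chi)&=\sum_{m\ge1}\frac{\lambda_f(m)\chi(m)}{\sqrt m}U\Big(\frac mY\Big)=\frac1{2\pi i}\int_{(0)}L(\thalf+s,f\otimes\chi)\widetilde U(s)Y^s\,ds,\\
D_Y(\chi)&=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}V\Big(\frac nY\Big)=\frac1{2\pi i}\int_{(0)}L(\thalf+s,\chi)\widetilde V(s)Y^s\,ds.
\end{align*}
By Mellin inversion, their integrals against $dY/Y$ are $L(\half,f\otimes\chi)$ and $L(\half,\chi)$. Inserting \eqref{fe} and replacing $s$ by $-s$ gives
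\begin{align}
\label{dual} F_Y(\chi)=\omega\,w(\chi)^2F_{q^2/Y}(\chib),\qquad D_Y(\chi)=w(\chi)D_{q/Y}(\chib).
\end{align}
In particular $F_Y\ll\min(Y,q^2/Y)^A$ and $D_Y\ll\min(Y,q/Y)^A$. Now set
\[
P=P(M,N_1,N_2)=\langle F_M(\chi)D_{N_1}(\chib)D_{N_2}(\chib)\rangle,\qquad N=N_1N_2.
\]
Applying \eqref{dual} to all three factors and replacing $\chi$ by $\chib$, we find
\begin{align}
\label{switch} P(M,N_1,N_2)=\omega\,P(q^2/M,\,q/N_1,\,q/N_2).
\end{align}
Therefore, integrating against $\frac{dM}{M}\frac{dN_1}{N_1}\frac{dN_2}{N_2}$,
\begin{align}
\label{integral} \langle L(\thalf,f\otimes\chi)L(\thalf,\chib)^2\rangle=\iiint P=(1+\omega)\iiint_{MN\le q^2}P.
\end{align}
Up to a negligible error we may restrict to the box
\begin{align}
\label{box} q^{-\epsilon}\le M\le q^{2+\epsilon},\qquad q^{-\epsilon}\le N_1,N_2\le q^{1+\epsilon},
\end{align}
which is preserved by the substitution in \eqref{switch}.

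The main term will come from the diagonal
\[
\Delta=\sum_{n_1,n_2\ge1}\frac{\lambda_f(n_1n_2)}{n_1n_2}U\Big(\frac{n_1n_2}M\Big)V\Big(\frac{n_1}{N_1}\Big)V\Big(\frac{n_2}{N_2}\Big).
\]
By the Hecke relations,
\[
\Delta=\iiint\frac{L(1+s+s_1,f)L(1+s+s_2,f)}{\zeta(2+2s+s_1+s_2)}\widetilde U(s)\widetilde V(s_1)\widetilde V(s_2)M^sN_1^{s_1}N_2^{s_2}\frac{ds\,ds_1\,ds_2}{(2\pi i)^3},
\]
on any vertical lines with real parts at least $-\frac15$. Moving the lines, and using Mellin inversion, we get
\begin{align}
\label{diagonal} \Delta\ll\prod_{Y=M,N_1,N_2}\min(Y^A,Y^{-\frac15}),\qquad \iiint\Delta=\frac{L(1,f)^2}{\zeta(2)}.
\end{align}
The triples which violate \eqref{box} or $MN\le q^2$ contribute $O(q^{-1/5+\epsilon})$ to the last integral. On averaging \eqref{integral} over $\kappa$, we see that Theorem \ref{main} follows once we prove
\begin{align}
\label{goal} P-\Delta\ll q^{-\eta+\epsilon}
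\end{align}
for the triples in \eqref{box} with $MN\le q^2$. From now on \eqref{box} is always assumed, but $MN\le q^2$ only where stated.

\begin{lemma}\label{offdiagonal}
We have $P-\Delta=E^++(-1)^\kappa E^-+O\big(q^{-1}\sqrt N+q^{-3/2}\sqrt{MN}\big)$, where
\[
E^\pm=\frac1{\sqrt{MN}}\sum_{r\ne0}\ \sum_{\substack{m,n_1,n_2\ge1\\ n_1n_2=qr\pm m}}\lambda_f(m)\,u\Big(\frac mM\Big)v\Big(\frac{n_1}{N_1}\Big)v\Big(\frac{n_2}{N_2}\Big).
\]
\end{lemma}

\begin{proof}
If $\kappa=0$, add the principal character $\chi_0$ to the average. This costs $O(\sqrt N/q)$, because $L(s,f)$ is entire and so the contour integral gives $F_M(\chi_0)\ll1$. Orthogonality now yields $\Delta+E^++(-1)^\kappa E^-$, apart from the terms in which $q$ divides both $m$ and $n_1n_2$. By Cauchy's inequality in $m$, those terms contribute $O(\sqrt{M/q}\cdot\sqrt N/q)$.
\end{proof}

\subsection{Two bounds for large $N/M$}

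The following inequality is of the kind proved in \cite[Section 2.2]{kswx}, by a counting method that originates with Heath-Brown \cite{hb}. In the case we need, the count is immediate.

\begin{lemma}\label{count}
Let $1\le B<q$, $K\ge\sqrt{qB}$ and $\beta_b\ll1$. Then
\[
\sum_{\ell\le K}\Big|\sum_{b\le B}\beta_b\,e\Big(\frac{\pm\ell\overline b}{q}\Big)\Big|^2\ll q^\epsilon KB.
\]
\end{lemma}

\begin{proof}
Insert the weight $W(\ell/K)$, where $W(x)=x^{-2}\sin^2(\pi x/2)$, and sum over all $\ell\in\mathbb{Z}$. We have $W\ge1$ on $[0,1]$, and $\widehat W$ is supported on $[-\half,\half]$. By Poisson summation, the left side is at most $O(K)$ times the number of solutions of
\[
\overline{b_1}-\overline{b_2}\equiv h\bmod q,\qquad 1\le b_1,b_2\le B,\qquad |h|\le q/K.
\]
At most $B$ solutions have $h=0$. If $h\ne0$, then $hb_1b_2+b_1-b_2=jq$ with $|j|\le2B^2/K$, and $j\ne0$ because $b_1b_2>|b_1-b_2|$. There are at most $8qB^2/K^2\le8B$ such pairs $(h,j)$. Each gives $O(q^\epsilon)$ solutions, since
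\[
(hb_1-1)(hb_2+1)=hjq-1\ne0.\qedhere
\]
\end{proof}

\begin{lemma}\label{unbalanced}
We have
\begin{align}
\label{bound1} P\ll\Big(\frac{qM}{N}\Big)^\half.
\end{align}
If $N\le q^{7/4}$, then also
\begin{align}
\label{bound2} P\ll q^\epsilon\Big(\frac{M^2}{N}\Big)^{\frac14}+q^\epsilon\Big(\frac{N}{q^2}\Big)^{\frac18}.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{dual} we have $P=\langle w(\chib)^2F_M(\chi)D_{q/N_1}(\chi)D_{q/N_2}(\chi)\rangle$. Expanding the sums and using \eqref{gauss2} gives $P\ll q^{-1/2}(Mq^2/N)^{1/2}$, which is \eqref{bound1}.

For \eqref{bound2} we may assume $N_1\le\sqrt N\le N_2$. Apply \eqref{dual} to $D_{N_2}$ alone, to get
\[
P=\frac1{\sqrt{N_1}}\sum_{\ell,b\ge1}\alpha_\ell\,v\Big(\frac b{N_1}\Big)\langle w(\chib)\chi(\ell)\chib(b)\rangle,\qquad
\alpha_\ell=\sum_{mn=\ell}\frac{\lambda_f(m)}{\sqrt\ell}U\Big(\frac mM\Big)V\Big(\frac{nN_2}{q}\Big).
\]
Up to a negligible error we may restrict to $q\nmid\ell$ and
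\[
b\le B=q^\epsilon N_1<q,\qquad \ell\le K=q^{1+\epsilon}M/N_2+\sqrt{qB}.
\]
We have $\sum_{\ell\le K}|\alpha_\ell|^2\ll q^\epsilon$. Insert \eqref{gauss1}, whose error term contributes $O(q^{-3/2+\epsilon}\sqrt{KB})$. Cauchy's inequality and Lemma \ref{count} then give
\[
P\ll q^\epsilon\Big(\frac Kq\Big)^\half\ll q^\epsilon\Big(\frac M{N_2}\Big)^\half+q^\epsilon\Big(\frac{N_1}q\Big)^{\frac14},
\]
and \eqref{bound2} follows.
\end{proof}

\subsection{A bound for small $N/M$}

\begin{lemma}\label{trilinear}
Let $1\le R,H,C,T\le q^2$ satisfy $R<q/2$, $H\le T^2$ and $qRH\le C^2T^2$. Let $g\prec1$ be supported on $[\frac R2,2R]\times[\frac H2,2H]\times[\frac C2,2C]$. Then
\[
\sum_{r,h,c}\lambda_f(h)\frac{S(qr,\pm h;c)}{c}\,g(r,h,c)\ll q^{-\half+\epsilon}CT\big(T+q^{\frac14}T^\half+R^\half\big).
\]
\end{lemma}

\begin{proof}
Put $X=\sqrt{qRH}/C\le T$. For each $r$ and $h$, apply Lemma \ref{kuznetsov} to $\phi(x)=g(r,h,4\pi\sqrt{qrh}/x)$. As $r<q$, we have $\lambda_\psi(qr)=\lambda_\psi(q)\lambda_\psi(r)$, and the sum becomes
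\[
\int\lambda_\psi(q)\sum_{r,h}\lambda_\psi(r)\lambda_\psi(h)\lambda_f(h)\Phi_\psi(r,h)\,d\psi,\qquad \Phi_\psi(r,h)=\check\phi^\pm(\psi).
\]
Since $\phi\prec1$ jointly in $r,h,x$, we have $\Phi_\psi\prec X^{-1}(1+t_\psi/T)^{-A}$. So we may restrict to $t_\psi\le q^\epsilon T$. The Mellin transform $\widetilde\Phi_\psi(s,z)$ is entire and rapidly decaying, and on $\Re s=\Re z=\half$ it is
\[
\ll\sqrt{RH}\,X^{-1}|sz|^{-3}=q^{-\half}C|sz|^{-3}.
\]
By Mellin inversion, it is enough to show on these lines that
\begin{align}
\label{spectral} \int_{t_\psi\le q^\epsilon T}|\lambda_\psi(q)\mathcal{A}_\psi(s)\mathcal{B}_\psi(z)|\,d\psi\ll q^\epsilon|s|\,T\big(T+q^{\frac14}T^\half+R^\half\big).
\end{align}
Here $\mathcal{B}_\psi(z)=\sum_{h\le2H}\lambda_f(h)\lambda_\psi(h)h^{-z}$. For holomorphic forms and Eisenstein series we take $\mathcal{A}_\psi(s)=\sum_{r\le2R}\lambda_\psi(r)r^{-s}$. For Maass cusp forms we sum over all $r\ge1$ on $\Re s=2$ and then move the line, so that $\mathcal{A}_\psi(s)=L(s,\psi)$.

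By \eqref{sieve} and $H\le T^2$, the $L^2$ norm of $\mathcal{B}_\psi$ is $O(q^\epsilon T)$. For holomorphic forms and Eisenstein series we have $|\lambda_\psi(q)|\le2$, so by Cauchy's inequality and \eqref{sieve} they contribute $O(q^\epsilon T(T^2+R)^{1/2})$. By H\"older's inequality with exponents $4,4,2$ and \eqref{fourth}, the Maass cusp forms contribute $O(q^\epsilon(T^2+q)^{1/4}\cdot|s|T^{1/2}\cdot T)$. This proves \eqref{spectral}.
\end{proof}

\begin{lemma}\label{balanced}
If $M\le N\le\min(qM,q^{7/4})$, then
\begin{align}
\label{bound3} E^\pm\ll q^\epsilon\Big(\frac N{qM}\Big)^{\frac14}+q^\epsilon\frac{\sqrt N}{q}.
\end{align}
\end{lemma}

\begin{proof}
Extend $v$ by zero to a Schwartz function on $\mathbb{R}$. Writing $b=n_1$ and eliminating $n_2$, we have
\begin{gather*}
E^\pm=\frac1{\sqrt{MN}}\sum_{r\ne0}\sum_{b\ge1}\ \sum_{m\equiv\mp qr\bmod b}\lambda_f(m)G(m,r,b),\\
G(x,r,b)=u\Big(\frac xM\Big)v\Big(\frac b{N_1}\Big)v\Big(\frac{N_1}{b}\Big(\frac{qr}{N}\pm\frac MN\cdot\frac xM\Big)\Big).
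\end{gather*}
Because $M/N\le1$, for either sign of $r$ we have
\[
G\prec\Big(\frac xM+\frac Mx+\frac b{N_1}+\frac{N_1}b+\frac{q|r|}N\Big)^{-A}.
\]
Apply Lemma \ref{voronoi} to the sum over $m$ and write $b=cj$. Separating the signs of $r$ and of the kernel, we obtain four sums of the form
\begin{align}
\label{after} \frac1{N_1}\Big(\frac MN\Big)^\half\sum_{j\ge1}\ \sum_{r,h,c\ge1}\lambda_f(h)\frac{S(qr,\pm h;c)}{c}\,g_j(r,h,c),
\end{align}
where, with suitable signs,
\begin{align*}
g_j(r,h,c)&=\frac{N_1}{cjM}\int_0^\infty G(x,\pm r,cj)\,\J_f^{\pm}\Big(\frac{4\pi\sqrt{hx}}c\Big)dx\\
&\prec\Big(1+\frac{cj}{N_1}+\frac{qr}N+\frac{hM}{c^2}\Big)^{-A}.
\end{align*}
Make a smooth dyadic partition in $r,h,c$. Up to a negligible error, only the boxes with
\[
C\le q^\epsilon N_1/j,\qquad R\le q^\epsilon N/q,\qquad H\le q^\epsilon C^2/M
\]
remain. By symmetry we may assume $N_1^2\le N$. Then Lemma \ref{trilinear} applies with $T=q^{2\epsilon}\sqrt{N/M}$, and shows that \eqref{after} is
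\[
\ll q^{-\half+\epsilon}\big(T+q^{\frac14}T^\half+(N/q)^\half\big)\sum_{j\le q^\epsilon N_1}\frac1j.
\]
Since $T\le q^{1/2+\epsilon}$, this gives \eqref{bound3}.
\end{proof}

\subsection{The case $N\ge M$}

Write $N=q^\nu$ and $N/M=q^\delta$, so that $MN=q^{2\nu-\delta}$. If $N\ge M$ and $MN\le q^2$, then $\delta\ge0$ and $2(\nu-1)\le\delta$. The next lemma covers this range, and a little more.

\begin{lemma}\label{n>m}
The bound \eqref{goal} holds whenever
\begin{align}
\label{range} \delta\ge0\qquad\text{and}\qquad\nu\le1+\frac{\delta+2\eta}{2-2\vartheta}.
\end{align}
\end{lemma}

\begin{proof}
If $\delta\ge1-4\eta$, then $N\ge q^{3/4}$ and $\Delta\ll q^{-3/20}$ by \eqref{diagonal}, so it suffices to bound $P$. For $\delta\ge1+2\eta$ this is done by \eqref{bound1}.

Now let $\delta<1+2\eta$. By \eqref{range} and \eqref{eta},
\begin{align}
\label{nu} \nu\le2-8\eta<\tfrac74.
\end{align}
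If $\delta\ge1-4\eta$, we use \eqref{bound2}. Its second term is $O(q^{-\eta+\epsilon})$ by \eqref{nu}. So is the first, because $M^2/N=q^{\nu-2\delta}$ and
\[
\nu-2\delta\le1+\frac{\delta+2\eta}{2-2\vartheta}-2\delta\le1+\frac{1-2\eta}{2-2\vartheta}-2(1-4\eta)=-4\eta.
\]
If $\delta<1-4\eta$, then Lemma \ref{balanced} and \eqref{nu} give $E^\pm\ll q^{-\eta+\epsilon}$. The error term in Lemma \ref{offdiagonal} is also admissible, by \eqref{nu} and since \eqref{range} gives $2\nu-\delta\le2+2\eta+2\vartheta(\nu-1)<\frac52$.
\end{proof}

\subsection{The case $M>N$}

The following lemma completes the proof of Theorem \ref{main}.

\begin{lemma}\label{m>n}
The bound \eqref{goal} holds when $M>N$ and $MN\le q^2$.
\end{lemma}

\begin{proof}
Note that $N<q$. We first estimate $E^\pm$ trivially. We may restrict to $m\le q^\epsilon M$ and $n=n_1n_2\le q^\epsilon N$. Then $0<|r|\ll q^\epsilon M/q$, so only $O(q^\epsilon MN/q)$ values of $m$ occur, each of them $O(q^\epsilon)$ times. By \eqref{size}, with H\"older's inequality if $f$ is a Maass form, the sum of $|\lambda_f(m)|$ over these values is $O(q^\epsilon M^\vartheta(MN/q)^{1-\vartheta})$. Hence Lemma \ref{offdiagonal} gives
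\[
P-\Delta\ll q^\epsilon\frac{\sqrt{MN}}q\Big(\frac qN\Big)^\vartheta=q^{-(1-\vartheta)(1-\nu)-\delta/2+\epsilon}.
\]
This proves \eqref{goal} unless
\begin{align}
\label{left} (2-2\vartheta)(1-\nu)<-\delta+2\eta.
\end{align}
The substitution in \eqref{switch} replaces $(\nu,\delta)$ by $(2-\nu,-\delta)$, so \eqref{left} implies that the new triple satisfies \eqref{range}. Thus \eqref{goal} holds at the new triple by Lemma \ref{n>m}. Both triples have $MN\ge q$: the new one has $MN\ge q^2$, and for the old one \eqref{left} gives $2\nu-\delta>2-2\eta-2\vartheta(1-\nu)>1$. Therefore $\Delta\ll q^{-1/5}$ at both, by \eqref{diagonal}. As $|P|$ is the same at both by \eqref{switch}, the lemma follows.
\end{proof}

\end{document}
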